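# Communicating Correlated Sources over MAC and Interference Channels: Fixed Block-Length Coding without Interleaving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two correlated sources, observed at separate transmitters, are to be sent losslessly over a multiple access channel (MAC) or an interference channel (IC). Padakandla obtained single-letter sufficient conditions for both problems by combining an inner code of fixed block-length with long outer codes. His proof interleaves the two layers so that each outer code sees a memoryless single-letter channel. We give a short, self-contained proof that needs no interleaving. One application of Fano's argument bounds the joint equivocation of the sources and the outer code symbols in a single sub-block. One union bound then produces a reliable code. The proof treats the MAC and the IC together, covers all values of the parameters, and removes a binary entropy term from every rate constraint. It also extends to the Han–Kobayashi form of the conditions.

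## I. Introduction

Single-letter inner bounds are usually obtained from codes that are drawn letter by letter. One may instead code over blocks of letters, and pass to single letters only when estimating the resulting entropies. We use this freedom to shorten the proof of a coding theorem of Padakandla [1].

The theorem concerns two problems in which transmitter $j$ observes a source $S_j$. In the *MAC problem*, one receiver must recover both sources. In the *IC problem*, receiver $j$ must recover $S_j$. The classical sufficient conditions are those of Cover, El Gamal and Salehi (CES) [3] and of Liu and Chen (LC) [4], respectively. They allow the transmitters to share a codeword when the sources have a common part. Dueck [5] showed that the CES conditions are not necessary, using sources that almost always agree but have no common part.

Padakandla turned this phenomenon into a general bound. Each transmitter cuts a function $K_j$ of its source into *sub-blocks* of a fixed length $l$, and both apply the same inner code to each sub-block. An outer code corrects the sub-blocks on which this fails. The obstacle is that the inner code gives the channel an $l$-letter memory whose law is not known explicitly. In [1] this memory is removed. Every sub-block is permuted at random, a Slepian–Wolf bin index is split into $l$ parts, and $l$ outer codes are laid along the permuted columns. Much of the proof identifies the joint laws that this construction induces.

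We leave the memory in place. Let $\mathbf S,\mathbf V,\mathbf Y$ denote the sources, the outer code symbols and the channel output in one sub-block. A random map from source sequences to outer codewords is reliable as soon as
$$H(\mathbf S,\mathbf V\mid\mathbf Y)<H(\mathbf V),$$
together with two conditional versions of this inequality in the case of the MAC. The right side is a single-letter quantity. The left side needs only an *upper* bound, and subadditivity of entropy gives one whatever the memory may be.

The permutations, the $l$ parallel codes, the Slepian–Wolf stage and the analysis of decoding with erroneous inner codewords all drop out. Apart from basic entropy inequalities, we use only Hoeffding's inequality, the law of large numbers and elementary counting of types. We also treat every value of the excess rate $\beta$, which the detailed proofs in [1] set to zero.

Section II states the theorem and proves two tools. Section III checks on a short example that its conditions can hold when the CES and LC conditions fail. The proof has two steps: Section IV analyzes one sub-block, and Section V-A supplies the outer code. Section V-B adds Han–Kobayashi message splitting.

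We end this section with the earlier work on which we draw. The inner code is that of [1], which develops Dueck's idea. In [1] and its companion [2], sub-blocks are already treated as super-symbols for *source* coding, and Fano-type bounds are used. The interleaving used there for *channel* coding is due to Shirani and Pradhan [6], [7]. Our outer code is the random map of [3], applied to super-symbols. Its threshold analysis follows Han [10]; see [11] for a related one-shot bound on the MAC. Lemma 1 is the Csiszár–Körner random coding bound [9], with its usual proof. The example is a variant of Dueck's, with limits taken in the spirit of the continuity argument of Wagner, Kelly and Altuğ [8]. Our contribution is Proposition 2, and the observation that it replaces the whole multiplexing construction.

## II. Preliminaries

### A. Notation

All alphabets are finite, logarithms are natural, $h_b$ is the binary entropy function, and $[m]=\{1,\dots,m\}$. For $J\subseteq[2]$, the tuple $S_J=(S_j:j\in J)$ has alphabet $\mathcal S_J$, and likewise for other variables. An empty tuple is a constant. Boldface denotes words of length $l$. We put
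$$\mathcal L_l(\phi,N)=\frac{h_b(\phi)}{l}+\phi\log N .$$
The random coding exponent for constant composition codes is
$$E(R,p_{UY})=\min_{Q_{UY}:\,Q_U=p_U}\Big\{D(Q_{UY}\|p_{UY})+|I_Q(U;Y)-R|^+\Big\}.$$

### B. Problem Statement

The source pair $(S_1,S_2)$ is independent and identically distributed (IID) in time. A memoryless channel $\mathbb W$ has inputs $X_1,X_2$ and at most two receivers. Receiver $r$ observes $Y_r$ and demands $S_{D_r}$. The MAC has one receiver, with $D_1=\{1,2\}$. The IC has two, with $D_r=\{r\}$. We omit $r$ when only one receiver is under discussion.

**Definition 1.** The sources are *transmissible* if there are encoders $\mathcal S_j^n\to\mathcal X_j^n$ and decoders $\mathcal Y_r^n\to\mathcal S_{D_r}^n$, for $n=1,2,\dots$, such that the probability that some receiver errs tends to zero.

### C. Known Sufficient Conditions

We need only one consequence of the CES and LC conditions, which are restated in [1, Thms. 1, 2]. For sources with no common part, both imply
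$$H(S_1)<H(Y_1\mid Q)\quad\text{for some pmf}\quad p_Q\,p_{S_1S_2}\,p_{X_1|QS_1}\,p_{X_2|QS_2}\,\mathbb W. \tag{1}$$
Indeed, each requires $H(S_1,S_2)$ or $H(S_1)$ to be less than a mutual information with $Y_1$ whose conditioning includes $Q$.

Padakandla's conditions involve the following data.

**Definition 2.** A *choice of parameters* consists of

1. maps $f_j:\mathcal S_j\to\mathcal K$, with $K_j=f_j(S_j)$ for $j\in[2]$;
2. numbers $\alpha,\beta\ge0$ and $\rho,\delta>0$ with $(1+\delta)H(K_1)\le\alpha+\beta$;
3. an integer $l$ with $l\rho\ge\log2$;
4. a *test pmf* $p=p_U\,p_{V_1}p_{V_2}\,p_{X_1|UV_1}\,p_{X_2|UV_2}\,\mathbb W$, where $p_U$ is a type of words in $\mathcal U^l$;
5. for each receiver, a number $\phi_r$ with $g_r+\xi+\tau\le\phi_r\le\frac12$.

Here, with $p_*$ the least positive probability of a value of $K_1$,
$$g_r=(l+1)^{2|\mathcal U||\mathcal Y_r|}e^{-lE(\alpha+\rho,\,p_{UY_r})},\qquad \xi=\Pr(\mathbf K_1\ne\mathbf K_2),\qquad \tau=2|\mathcal K|e^{-2\delta^2p_*^2l}.$$

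Single-letter quantities involving $U,V_j,Y_r$ are always evaluated under the test pmf.

**Theorem 1** (Padakandla [1, Thms. 7, 9, 11, 13]).

*(a) The sources are transmissible over the MAC if some choice of parameters satisfies, for $\{j,k\}=\{1,2\}$,*
$$H(S_j|S_k,K_1)+\mathcal L_l(\phi,|\mathcal S_j|)<I(V_j;Y|U,V_k)-\mathcal L_1(\phi,|\mathcal V_j|),$$
$$\beta+H(S_1,S_2|K_1)+\mathcal L_l(\phi,|\mathcal S_1||\mathcal S_2|)<I(V_1,V_2;Y|U)-\mathcal L_1(\phi,|\mathcal V_1||\mathcal V_2|).$$

*(b) They are transmissible over the IC if some choice of parameters satisfies, for $j\in[2]$,*
$$\beta+H(S_j|K_1)+\mathcal L_l(\phi_j,|\mathcal S_j|)<I(V_j;Y_j|U)-\mathcal L_1(\phi_j,|\mathcal V_j|).$$

*(c) Both statements remain true if $U$ is deleted from the conditioning.*

*Remark 1.* Parts (a) and (b) are the conditional decoding theorems of [1], and part (c) gives its separate decoding theorems. The hypotheses in [1] are slightly more restrictive than ours. In particular, $l$ must reach a threshold $l^*$ for which $l^*\rho\ge\log4$. The versions with $K_2$ in place of $K_1$ follow by exchanging the users.

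### D. Tools: Constant Composition Codes and Fano's Argument

**Lemma 1.** *Fix a choice of parameters, let $M=\lceil e^{l(\alpha+\rho)}\rceil$, and let $A$ be any random variable on $[M]$. There are words $\mathbf u(1),\dots,\mathbf u(M)$ of type $p_U$ and decoders $d_r:\mathcal Y_r^l\to[M]$ with the following property. For each $r$, if $\mathbf u(A)$ is sent over the memoryless channel $p_{Y_r|U}$, then $d_r$ recovers $A$ with probability at least $1-g_r$.*

*Proof.* Draw the words independently and uniformly from the type class of $p_U$. Fix a receiver, and decode to a word of largest empirical mutual information with the output.

There are at most $N=(l+1)^{|\mathcal U|(|\mathcal Y|-1)}$ joint types $Q$ with $Q_U=p_U$. We use three standard estimates [9, Ch. 2]:

- the type class has at least $(l+1)^{-|\mathcal U|}e^{lH(U)}$ members;
- at most $e^{lH_Q(U|Y)}$ of them have joint type $Q$ with a given output word;
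- the sent word and the output have joint type $Q$ with probability at most $e^{-lD(Q\|p_{UY})}$.

Suppose the sent word and the output have joint type $Q$. By the first two estimates, any given competitor scores at least $I_Q(U;Y)$ with probability at most $N(l+1)^{|\mathcal U|}e^{-lI_Q(U;Y)}$. There are at most $e^{l(\alpha+\rho)}$ competitors. Hence the error probability $\varepsilon$ of the random code satisfies
$$
\begin{aligned}
\mathbb E\,\varepsilon&\le\sum_Qe^{-lD(Q\|p_{UY})}\min\Big\{1,\;N(l+1)^{|\mathcal U|}e^{-l(I_Q(U;Y)-\alpha-\rho)}\Big\}\\
&\le N^2(l+1)^{|\mathcal U|}e^{-lE(\alpha+\rho,\,p_{UY})}=(l+1)^{-|\mathcal U|}g\le g/2 .
\end{aligned}
$$
With at most two receivers, $\mathbb E\sum_r\varepsilon_r/g_r\le1$. So some code has $\varepsilon_r\le g_r$ for every $r$. ∎

**Lemma 2.** *Let $T$ take at most $N$ values. If some function $\psi$ satisfies $\Pr(\psi(Z)\ne Z')\le\phi\le\frac12$, then*
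$$H(T|Z)\le H(T|Z')+h_b(\phi)+\phi\log N .$$

*Proof.* Let $F$ be the indicator of $\{\psi(Z)\ne Z'\}$. Then
$$H(T|Z)\le H(F)+H(T|\psi(Z),F)\le h_b(\phi)+\phi\log N+\Pr(F=0)\,H(T|Z',F=0).$$
The last term is at most $H(T|Z',F)\le H(T|Z')$. ∎

## III. Fixed Block-Length Coding over Isolated Channels: An Example

This section shows what Theorem 1 adds to the classical conditions. It recovers the existence statements of [1, Thms. 8, 10] and is not used later. Information is measured here in bits.

**Example 1.** Let $q=2^{100}$. Transmitter $j$ has input $X_j=(X_j',X_j'')\in[q]\times\{0,1\}$. Every receiver observes $Y=(Y_0,X_1'',X_2'')$, where $Y_0=X_1'$ if $X_1'=X_2'$ and $Y_0=0$ otherwise.

The source $S_1$ is $0$ with probability $4/5$ and is otherwise uniform on $[q^4]$, so $80<H(S_1)<81$. The source $S_2$ is a copy of $S_1$ that is replaced, with probability $\epsilon>0$, by an independent uniform symbol of the same alphabet. The joint pmf has full support, so there is no common part.

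**Proposition 1.** *For small $\epsilon>0$, Example 1 violates (1) and satisfies the conditions of each part of Theorem 1.*

*Proof.* Take $\epsilon\le1/16$, so that the event $\{S_1=S_2=0\}$ has probability at least $3/4$. Given this event and the value of $Q$, the inputs are independent. Let $\pi_x$ be the conditional probability that $Y_0=x$. By Cauchy–Schwarz, $\sum_{x\in[q]}\sqrt{\pi_x}\le1$. So either some $x\in[q]$ has $\pi_x\ge1/3$, or $\pi_0\ge1-3^{-1/2}>1/3$. In both cases the conditional entropy of $Y_0$ is at most $1+\frac23\cdot100$. Off the event it is at most $101$. Adding one bit for the indicator of the event and two for $X_1'',X_2''$ gives
$$H(Y|Q)\le3+\tfrac34\big(1+\tfrac{200}3\big)+\tfrac14\cdot101=79<H(S_1).$$

For Theorem 1, take $K_j=S_j$ and $X_j=(U,V_j)$, with $U,V_1,V_2$ uniform. Let $\alpha=90$, $\rho=1$, $\beta=0$ and $\delta=1/9$. Since $Y$ determines $U$, the exponent is $100-91=9$. Thus $g_r$ and $\tau$, which do not depend on $\epsilon$, vanish as $l\to\infty$ along multiples of $q$.

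Choose first $l$ large, in particular $l\ge l^*$, and then $\epsilon$ small. As $\xi\le l\epsilon$, this makes $\phi_r=g_r+\xi+\tau$ and $H(S_2|S_1)$ as small as we wish. Every mutual information in Theorem 1 is at least one bit, and all other terms are arbitrarily small. ∎

## IV. Arbitrary MAC and IC, Step 1: A Single Sub-Block

We prove the following sharper form of Theorem 1.

**Theorem 2.** *The sources are transmissible if some choice of parameters satisfies*
$$\beta\,\mathbb 1\{J'=\emptyset\}+H(S_J|K_1,S_{J'})+\mathcal L_l(\phi_r,|\mathcal S_J||\mathcal V_J|)<I(V_J;Y_r|U,V_{J'}) \tag{2}$$
*for every receiver $r$ and every nonempty $J\subseteq D_r$, where $J'=D_r\setminus J$.*

*Remark 2.* Theorem 2 implies Theorem 1. Since
$$\mathcal L_l(\phi,|\mathcal S_J||\mathcal V_J|)=\mathcal L_l(\phi,|\mathcal S_J|)+\mathcal L_1(\phi,|\mathcal V_J|)-h_b(\phi),$$
the constraints (2) are exactly those of parts (a) and (b), each relaxed by $h_b(\phi_r)$. Part (c) follows because $U,V_1,V_2$ are independent, which gives $I(V_J;Y_r|V_{J'})\le I(V_J;Y_r|U,V_{J'})$.

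*Outline of the analysis:* We compare the true output of a sub-block with the output that would appear if both transmitters used the inner codeword of transmitter 1. The two coincide when $\mathbf K_1=\mathbf K_2$, and the second is governed by the test pmf. Lemma 2 pays for the difference between them and for all failures of the inner code at once.

*Inner code:* Let $\mathcal T\subseteq\mathcal K^l$ consist of the words in which the relative frequency of each letter $x$ is within $\delta p_{K_1}(x)$ of $p_{K_1}(x)$. Hoeffding's inequality, applied to each letter of positive probability, gives $\Pr(\mathbf K_1\notin\mathcal T)\le\tau$.

Each word of $\mathcal T$ has probability at least $e^{-l(1+\delta)H(K_1)}$. Since $e^{l\rho}\ge2$, it follows that
$$|\mathcal T|\le e^{l(\alpha+\beta)}\le MM',\qquad\text{where } M=\lceil e^{l(\alpha+\rho)}\rceil,\quad M'=\lfloor e^{l\beta}\rfloor .$$
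Fix a map $(a,b):\mathcal K^l\to[M]\times[M']$ that is injective on $\mathcal T$. Take the words $\mathbf u(\cdot)$ and decoders $d_r$ of Lemma 1 for the message $A=a(\mathbf K_1)$.

*The sub-block experiment:* Draw source sub-blocks $\mathbf S_1,\mathbf S_2$. Independently of them and of each other, draw words $\mathbf V_j$ with IID $p_{V_j}$ letters. Transmitter $j$ generates its input by applying $p_{X_j|UV_j}$ letter by letter to $\mathbf u(a(\mathbf K_j))$ and $\mathbf V_j$. Receiver $r$ observes $\mathbf Y_r$.

**Proposition 2.** *If (2) holds for $r$ and $J$, then in this experiment*
$$H(\mathbf S_J,\mathbf V_J\mid\mathbf Y_r,\mathbf S_{J'},\mathbf V_{J'})<H(\mathbf V_J). \tag{3}$$

*Proof.* We omit $r$ and write $\mathbf U=\mathbf u(A)$. Put $\tilde{\mathbf Y}=\mathbf Y$ if $\mathbf K_1=\mathbf K_2$. Otherwise draw $\tilde{\mathbf Y}$ afresh from
$$\prod_{i=1}^lp_{Y|UV_1V_2}(\,\cdot\mid U_i,V_{1i},V_{2i}). \tag{4}$$
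The sources determine which case occurs. In both cases, (4) is the law of $\tilde{\mathbf Y}$ given $\mathbf S_1,\mathbf S_2,\mathbf V_1,\mathbf V_2$. This has two consequences.

First, averaging over $\mathbf V_1,\mathbf V_2$ shows that, given the sources, $\tilde{\mathbf Y}$ is the output of the memoryless channel $p_{Y|U}$ on input $\mathbf u(A)$. Hence the event
$$G=\{\mathbf K_1=\mathbf K_2,\ \ \mathbf K_1\in\mathcal T,\ \ d(\tilde{\mathbf Y})=A\}$$
has probability at least $1-\xi-\tau-g\ge1-\phi$.

Second, given $U_i=u$, the triple $(V_{1i},V_{2i},\tilde Y_i)$ has law $p_{V_1V_2Y|U=u}$. Every codeword has type $p_U$, so $\sum_i\Pr(U_i=u)=l\,p_U(u)$. Therefore
$$H(\mathbf V_J\mid\mathbf U,\tilde{\mathbf Y},\mathbf V_{J'})\le\sum_{i=1}^lH(V_{J,i}\mid U_i,\tilde Y_i,V_{J',i})=l\,H(V_J|U,Y,V_{J'}). \tag{5}$$

Now let $B=b(\mathbf K_1)$ if $J'=\emptyset$, and let $B$ be constant otherwise. Set
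$$Z=(B,\mathbf Y,\mathbf S_{J'},\mathbf V_{J'}),\qquad Z'=(\mathbf K_1,\tilde{\mathbf Y},\mathbf S_{J'},\mathbf V_{J'}).$$
On $G$, the variable $Z'$ is a fixed function of $Z$. Indeed, $\tilde{\mathbf Y}=\mathbf Y$ there. If $J'=\emptyset$, then $\mathbf K_1$ is the unique word of $\mathcal T$ that $(a,b)$ maps to $(d(\mathbf Y),B)$. If $J'\ne\emptyset$, then $\mathbf K_1=\mathbf K_2$ is computed from $\mathbf S_{J'}$.

By Lemma 2, the left side of (3) is thus at most
$$H(B)+H(\mathbf S_J,\mathbf V_J|Z)\le l\beta\,\mathbb 1\{J'=\emptyset\}+l\,\mathcal L_l(\phi,|\mathcal S_J||\mathcal V_J|)+H(\mathbf S_J,\mathbf V_J|Z').$$
Since $\mathbf K_1$ determines $\mathbf U$, subadditivity and (5) give
$$H(\mathbf S_J,\mathbf V_J|Z')\le l\,H(S_J|K_1,S_{J'})+l\,H(V_J|U,Y,V_{J'}).$$
By (2), the total is less than $l\,I(V_J;Y|U,V_{J'})+l\,H(V_J|U,Y,V_{J'})$. This equals $l\,H(V_J|U,V_{J'})=H(\mathbf V_J)$. ∎

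## V. Arbitrary MAC and IC, Step 2: The Outer Code

### A. MAC and IC Problems: Proof of Theorem 2

Let $P$ be the pmf of the sub-block experiment and $P^m$ its $m$-fold product. Choose $\gamma>0$ smaller than the gap in each of the inequalities (3). For block-length $n$, put $m=\lfloor n/l\rfloor$, and write $\bar s$ for the first $lm$ letters of a sequence $s$.

*Coding scheme:* For each $j$ and each $s_j\in\mathcal S_j^n$, independently draw a word $v_j(s_j)\in\mathcal V_j^{lm}$ with IID $p_{V_j}$ letters. Transmitter $j$ runs the experiment on each of its first $m$ source sub-blocks, using the successive pieces of $v_j(S_j^n)$ as $\mathbf V_j$. It sends a fixed symbol in the remaining $n-lm$ slots.

Whatever the source sequences are, the two selected words are independent and have IID letters. Hence the first $m$ sub-blocks of the sources, selected words and outputs have joint law $P^m$.

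*Decoding rule:* Let $y$ be the first $lm$ outputs at a receiver with demand $D$. The receiver accepts a candidate $s_D\in\mathcal S_D^n$, with words $v_j=v_j(s_j)$, if
$$P^m(\bar s_J,v_J\mid y,\bar s_{J'},v_{J'})\ge e^{m\gamma}P^m(v_J)\qquad\text{for every nonempty }J\subseteq D. \tag{6}$$
A candidate for which a conditioning event has probability zero is rejected. The receiver outputs the accepted candidate if there is exactly one.

*Probability of error analysis:* For the true candidate, the logarithm of the ratio of the two probabilities in (6) is a sum of $m$ IID terms. Their mean is the gap in (3), which exceeds $\gamma$. By the law of large numbers, the true candidate is accepted with probability tending to one.

Next fix a nonempty $J\subseteq D$, and consider the candidates that are wrong exactly in the components in $J$. Condition on the sources, the two selected words and $y$. All these candidates share the true value of $z=(y,\bar s_{J'},v_{J'})$. For each of them, the tuple $v_J$ consists of unselected words, so it still has law $P^m(v_J)$. By (6), the probability that any of them is accepted is at most
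$$\sum_{s_J}\ \sum_{v_J:\ (6)\text{ holds}}P^m(v_J)\le e^{-m\gamma}\sum_{s_J,v_J}P^m(\bar s_J,v_J\mid z)=|\mathcal S_J|^{\,n-lm}e^{-m\gamma}. \tag{7}$$
As $n-lm<l$, this tends to zero.

Summing over $J$ and over the receivers shows that the average error probability vanishes. Finally, realize the kernels $p_{X_j|UV_j}$ by random seeds independent of everything else. Some value of the codebooks and seeds performs at least as well as the average, and fixing it gives deterministic encoders. This proves Theorem 2, and with it Theorem 1. ∎

### B. IC Problem: Han–Kobayashi Message Splitting

A further version of the IC conditions is stated in [1, Thm. 12], with an indication of proof. It follows from the same two steps once each source sequence is given a random public label, as in [4], [14].

In this subsection, test pmfs have an independent pair $(V_j,W_j)$ in place of each $V_j$. For a test pmf $p$, a rate pair $(R_1,R_2)$ and $J\subseteq[2]$, put
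$$\Delta_j(J)=I(V_j,W_J;Y_j|U,W_{J^c})-\mathcal L_1(\phi_j,|\mathcal V_j||\mathcal W_J|)-R_j .$$
We write sets without braces. Let $\mathcal R(p)$ consist of the nonnegative rate pairs that satisfy, for $\{j,k\}=\{1,2\}$,
$$
\begin{aligned}
\Delta_j(j)&\ge0, &\qquad \Delta_j(\emptyset)+\Delta_k(12)&\ge0,\\
\Delta_j(k)+\Delta_k(j)&\ge0, &\qquad \Delta_j(\emptyset)+\Delta_j(12)+\Delta_k(j)&\ge0 .
\end{aligned}\tag{8}
$$
These are the Han–Kobayashi inequalities [12] in the compact form of [13], with correction terms. The region in [1] imposes these inequalities and some others.

**Theorem 3.** *Fix items 1–3 of Definition 2 and numbers $\phi_1,\phi_2\in(0,\frac12]$. Let $\mathcal P$ be the set of test pmfs for which item 5 holds. The sources are transmissible over the IC if the pair*
$$R_j^*=\beta+H(S_j|K_1)+\mathcal L_l(\phi_j,|\mathcal S_j|),\qquad j\in[2],$$
*lies in the closed convex hull of $\bigcup_{p\in\mathcal P}\mathcal R(p)$.*

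*Remark 3.* The restriction to $\mathcal P$ is not printed in [1], but it must be understood. Otherwise, on two separate noiseless binary channels, one could use $X_j=U$ to make $\phi_j$ small and $X_j=V_j$ to evaluate the region. This would admit sources $S_1=S_2$ with $H(K_1)=H(S_1|K_1)=0.9$ bits, whose entropy exceeds the capacity.

*Proof.* For the sub-block experiment of a pmf $p\in\mathcal P$, define
$$\mu_j(J)=H(\mathbf V_j,\mathbf W_J)-H(\mathbf S_j,\mathbf V_j,\mathbf W_J\mid\mathbf Y_j,\mathbf W_{J^c}).$$
Adding an index $i$ to $J$ raises this by $H(\mathbf W_i)-H(\mathbf W_i|\mathbf Y_j,\mathbf W_{J^c\setminus i})\ge0$, so $\mu_j$ is monotone.

Apply the proof of Proposition 2 to $(\mathbf S_j,\mathbf V_j,\mathbf W_J)$, with $Z=(b(\mathbf K_1),\mathbf Y_j,\mathbf W_{J^c})$ and $Z'=(\mathbf K_1,\tilde{\mathbf Y}_j,\mathbf W_{J^c})$. It gives
$$\mu_j(J)\ge l\,\big[\Delta_j(J)+h_b(\phi_j)\big],\qquad\text{with $\Delta_j$ evaluated at }R_j^*. \tag{9}$$

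*Time sharing:* The pair $R^*$ differs by less than $\min_jh_b(\phi_j)$, in each coordinate, from an unweighted average of points of some regions $\mathcal R(p_1),\dots,\mathcal R(p_t)$, with repetitions allowed. From now on, the experiment consists of $t$ independent sub-blocks that use $p_1,\dots,p_t$, and $m=\lfloor n/(tl)\rfloor$. The quantities $\mu_j(J)$ add over these sub-blocks. By (9), they satisfy (8) in place of $\Delta_j(J)$, with every inequality strict.

*Choice of public rates:* Put $\lambda_j=\max\{0,-\mu_j(\emptyset)\}$. Monotonicity and the strict form of (8) give
$$\lambda_j<\mu_k(12),\qquad\lambda_j<\mu_j(12)+\mu_k(j),\qquad-\mu_1(2)<\mu_2(1).$$
Let each $T_j$ range over $(\lambda_j,\mu_k(12))$. Then $T_1-T_2$ ranges over $(\lambda_1-\mu_1(12),\ \mu_2(12)-\lambda_2)$. By the displayed inequalities, this interval meets $(-\mu_1(2),\mu_2(1))$. Since also $\mu_j(j)>0$, there are $T_1,T_2,\gamma>0$ such that
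$$\mu_j(J)+T_j\mathbb 1\{j\notin J\}-T_k\mathbb 1\{k\in J\}>2\gamma\qquad\text{for all }j,J. \tag{10}$$

*Coding scheme and decoding rule:* Give each $s_j\in\mathcal S_j^n$ an independent $V_j$-word and an independent uniform label in $[N_j]$, where $N_j=\lceil e^{mT_j}\rceil$. Give each label an independent $W_j$-word. All words are drawn from the corresponding marginals of $P^m$, and the selected words are used as before.

A candidate at receiver $j$ is a sequence $s_j$ together with a label of transmitter $k$. It is accepted if, for all four sets $J$,
$$P^m(\bar s_j,v_j,w_J\mid y,w_{J^c})\ge e^{m(\mu_j(J)-\gamma)}P^m(v_j,w_J).$$
The receiver outputs the source sequence of any accepted candidate.

*Probability of error analysis:* By the law of large numbers, the true candidate is accepted with probability tending to one. Classify the candidates with a wrong $s_j$ by the set $J$ of users whose label is wrong. Their words $v_j,w_J$ are unselected, so the computation (7) applies, with two additional factors. If $j\notin J$, then $s_j$ must have received the true label, which has probability $1/N_j$. If $k\in J$, there are at most $N_k\le2e^{mT_k}$ labels to try. By (10), each class contributes at most $2|\mathcal S_j|^{tl}e^{-m\gamma}$, which tends to zero. We fix the random choices as before. ∎

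## VI. Concluding Remarks

The single-letter form of Padakandla's bounds does not require a single-letter channel for the outer code. It comes from inequality (5), which uses only the independence of the outer symbols and the constant composition of the inner code. Interleaving retains an architectural merit: the scheme of [1] has separate source and channel decoders, whereas ours decodes jointly over super-symbols. We have not treated the lossy source coding problems in [1], [7]. It would be interesting to know whether interleaving can be avoided there as well.

## References

[1] A. Padakandla, "Communicating correlated sources over MAC and interference channels I: Separation-based schemes," arXiv:1601.07091.

[2] A. Padakandla, "Communicating correlated sources over an interference channel," in *Proc. IEEE ISIT*, 2017; arXiv:1701.06977.

[3] T. M. Cover, A. El Gamal and M. Salehi, "Multiple access channels with arbitrarily correlated sources," *IEEE Trans. Inf. Theory*, vol. 26, no. 6, 1980.

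[4] W. Liu and B. Chen, "Interference channels with arbitrarily correlated sources," *IEEE Trans. Inf. Theory*, vol. 57, no. 12, 2011.

[5] G. Dueck, "A note on the multiple access channel with correlated sources," *IEEE Trans. Inf. Theory*, vol. 27, no. 2, 1981.

[6] F. Shirani and S. S. Pradhan, "Finite block-length gains in distributed source coding," in *Proc. IEEE ISIT*, 2014.

[7] F. Shirani and S. S. Pradhan, "A new achievable rate-distortion region for distributed source coding," arXiv:1906.08810.

[8] A. B. Wagner, B. G. Kelly and Y. Altuğ, "Distributed rate-distortion with common components," *IEEE Trans. Inf. Theory*, vol. 57, no. 7, 2011.

[9] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[10] T. S. Han, "An information-spectrum approach to joint source-channel coding," arXiv:math/0005058.

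[11] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696.

[12] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, 1981.

[13] H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 7, 2008.

[14] T. S. Han and M. H. M. Costa, "Broadcast channels with arbitrarily correlated sources," *IEEE Trans. Inf. Theory*, vol. 33, no. 5, 1987.
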